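\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\itle}{\mathsf{ITL^e}}
\newcommand{\itlp}{\mathsf{ITL^p}}
\newcommand{\lang}{\mathsf L}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\ev}{\Diamond}
\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\R}{\mathbin{\mathsf R}}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}
\newcommand{\up}{{\uparrow}}
\newcommand{\N}{\mathbb N}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\Tower}{\textsc{Tower}}
\newcommand{\Exp}{\textsc{ExpTime}}
\newcommand{\PSp}{\textsc{PSpace}}

\title{The Complexity of Intuitionistic Linear Temporal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

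\begin{abstract}
We determine the complexity of the intuitionistic temporal logics $\itle$, of expanding posets, and $\itlp$, of persistent posets. Balbiani, Boudou, Di\'eguez and Fern\'andez-Duque proved that $\itle$ has the effective finite model property, and asked whether $\itle$ is elementary and whether $\itlp$ is decidable. Both answers are negative. We show that $\itle$ is \Tower-complete, and that the optimal bound on the size of countermodels is a tower of exponentials of linear height. Its fragment with `next' and `eventually' is, however, \Exp-complete. For $\itlp$, validity is $\Pi^1_1$-complete, already in that fragment, and satisfiability is $\Sigma^1_1$-complete.
\end{abstract}

\section{Introduction}

Temporal logics with an intuitionistic base have been applied to staged computation \cite{Davies}, topological dynamics \cite{FD} and answer set programming \cite{ASP}. Their relational models consist of a poset, which interprets implication, and a monotone function, which interprets the tenses. The logic of all such models is $\itle$. Requiring the function to be backward confluent as well gives $\itlp$. The following are the results closest to ours.

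\begin{itemize}
\item Boudou, Di\'eguez and Fern\'andez-Duque \cite{BDF} proved $\itle$ decidable in the language with `next' ($\nx$), `eventually' ($\ev$) and `henceforth' ($\Box$). With Balbiani \cite{BBDF} they added `until' ($\U$) and `release' ($\R$). Their bound on countermodels is non-elementary. They also showed that $\itlp$ lacks the finite model property.
\item Fern\'andez-Duque \cite{FD} gave a super-exponential decision procedure for a logic of dynamical systems with $\nx$ and $\ev$. For these two tenses, topological and relational validity coincide \cite{BDFR}, and there is a complete axiomatization \cite{DF}.
\item Fern\'andez-Duque, McLean and Zenger \cite{FMZ} axiomatized an extension of $\itle$ with co-implication and proved it decidable.
\item Aguilera, Di\'eguez, Fern\'andez-Duque and McLean \cite{ADFM} proved that G\"odel temporal logic, where the intuitionistic order is linear, is \PSp-complete.
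\end{itemize}

A recent account of the area is \cite{Zenger}. We know of no previous lower bound beyond \PSp{} for either $\itle$ or $\itlp$. Questions 1 and 2 of \cite{BBDF} ask whether the first is elementary and whether the second is decidable. Question 5 of \cite{BDFR} asks whether $\itlp$, its $\ev$-fragment or its $\Box$-fragment is at least computably enumerable. We answer all of these in the negative, and classify validity and satisfiability for every language obtained by adding some of $\ev,\Box,\U,\R$ to $\nx$. Each problem is complete for the class shown.

\begin{center}
\begin{tabular}{lccc}
\toprule
Tenses besides $\nx$ & $\itle$, both problems & $\itlp$ validity & $\itlp$ satisfiability\\
\midrule
$\ev$ only & \Exp & $\Pi^1_1$ & \PSp\\
$\U$, possibly with $\ev$ & \Tower & $\Pi^1_1$ & \PSp\\
any set with $\Box$ or $\R$ & \Tower & $\Pi^1_1$ & $\Sigma^1_1$\\
\bottomrule
\end{tabular}
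\end{center}

Membership in \Tower{} follows from \cite{BBDF}, and the two \PSp{} entries come from a reduction to classical logic.

Related classical logics are known to be hard. For example, the dynamic topological logic of homeomorphisms is not computably enumerable \cite{KKWZ}. Such results do not transfer directly, because intuitionistic truth values cannot alternate along the order. We do borrow two established ideas. The lower bound for $\itle$ uses Stockmeyer's yardsticks \cite{Stock}, which were applied to temporal logics in \cite{SVW,HV}. The lower bound for $\itlp$ represents numbers by positions in the Rieger--Nishimura ladder \cite{Nish}, in the spirit of the undecidability proofs of Shehtman and Chagrov (see \cite[Chapter 16]{CZ}). Our successor operation is not injective, and we get around this by verifying only that a counter returns to its starting value.

\subsection*{Layout}
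Section~\ref{secSyn} fixes notation. Section~\ref{secTower} proves that $\itle$ is \Tower-complete, Section~\ref{secEv} treats its `eventually' fragment, and Section~\ref{secPers} treats $\itlp$. These three sections are independent of each other. Section~\ref{secConc} lists some remaining questions.

\section{Syntax and semantics}\label{secSyn}

The language $\lang$ is built from variables and $\bot$ using $\wedge,\vee,\to,\nx,\ev,\Box,\U,\R$. The symbols $\neg,\top,\leftrightarrow$ are the usual abbreviations, and $\to$ binds weakest. The length $|\varphi|$ is the number of connectives in $\varphi$. Every fragment contains the propositional connectives and $\nx$, and is named by its other tenses, as in $\lang_\ev$. We write $\lang_\nx$ if there are none.

A \emph{dynamic poset} is a triple $(W,\peq,S)$, where $\peq$ partially orders $W$ and $S\colon W\to W$ is monotone. It is \emph{persistent} if $S$ maps $\up w=\{v: v\seq w\}$ onto $\up S(w)$ for every $w$. A \emph{model} also assigns to each variable the upward closed set (\emph{upset}) of worlds where it is true. The clauses for $\bot,\wedge,\vee$ are classical, and
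\begin{itemize}[itemsep=0pt]
\item $w\models\varphi\to\psi$ iff every $v\seq w$ that satisfies $\varphi$ satisfies $\psi$;
\item $w\models\nx\varphi$ iff $S(w)\models\varphi$;
\item $w\models\varphi\U\psi$ iff for some $k\ge0$, $S^k(w)\models\psi$ and $S^i(w)\models\varphi$ for all $i<k$;
\item $w\models\varphi\R\psi$ iff for all $k\ge0$, $S^k(w)\models\psi$ or $S^i(w)\models\varphi$ for some $i<k$.
\end{itemize}
The formulas $\ev\varphi$ and $\Box\varphi$ are interpreted as $\top\U\varphi$ and $\bot\R\varphi$. Every formula defines an upset, a fact we use without mention. A formula is \emph{satisfiable} if it is true at some world of some model, \emph{falsifiable} if it is false at some world of some model, and \emph{valid} if it is not falsifiable. For $\itle$ these notions refer to all models, and for $\itlp$ to persistent ones. Until Section~\ref{secPers} we consider all models.

\begin{lemma}\label{lemDual}
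A formula $\varphi$ is satisfiable iff $\neg\varphi$ is falsifiable, and this also holds over persistent models. Over all models, $\varphi$ is falsifiable iff $\neg\nx\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
The first claim is immediate. If $w\not\models\varphi$, add a world $u$, incomparable with all others, with $S(u)=w$. Then $u\models\neg\nx\varphi$. Conversely, $u\models\neg\nx\varphi$ implies $S(u)\not\models\varphi$.
\end{proof}

Let $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$. The class \Tower{} consists of the problems decidable in time $\tow(e(m))$ for some elementary function $e$, and hardness for it refers to elementary reductions \cite{Schmitz}.

\begin{theorem}[{\cite[Section 6]{BBDF}}]\label{thmFMP}
Every satisfiable (falsifiable) $\varphi\in\lang$ is satisfied (falsified) in a model with at most $\tow(O(|\varphi|))$ worlds.
\end{theorem}

To be precise, the bound in \cite{BBDF} is $Q^{2^{s+1}}_{s+3}\big(2E^{2^s}_{s+1}+sQ^{2^s}_{s+1}E^{2^{s+1}}_{s+3}\big)$. Here $s=O(|\varphi|)$ counts the distinct subformulas once $\ev$ and $\R$ are eliminated, $E^m_0=Q^m_0=0$, $E^m_{k+1}=E^m_k+m2^{E^m_k}$ and $Q^m_{k+1}=1+E^m_kQ^m_k$. This is $\tow(O(s))$, since $E^m_{k+1}+m+2\le 2^{E^m_k+m+2}$ and $Q^m_k\le(E^m_k+1)^k$.

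Several of our models have the following shape.

\begin{definition}
A \emph{dated tree} is a rooted tree in which each node $\nu$ has a \emph{date} in $\N$, no smaller than that of its parent. Its dynamic poset consists of the pairs $(\nu,t)$ with $t$ at least the date of $\nu$. We put $S(\nu,t)=(\nu,t+1)$, and $(\nu,t)\peq(\nu',t')$ iff $t=t'$ and $\nu'$ is $\nu$ or a descendant of $\nu$.
\end{definition}

\section{A non-elementary lower bound}\label{secTower}

A world that can measure $N$ units of time can carry a letter over that distance. If there is always such a world above the orbit of $w$, then this orbit can simulate a Turing machine in space about $N$, and so measure more than $2^N$ units. We will iterate this step at a constant cost in length.

\subsection{Recurrences}

\begin{definition}
A \emph{recurrence} is a tuple $\mathcal R=(A,F,u,H)$. Here $A$ is a finite alphabet with a blank letter $\flat$, $F\colon A^3\to A$, $H\subseteq A\setminus\{\flat\}$, and $u=u_0u_1\cdots$ is a non-empty finite word over $A\setminus H$. For $N\ge\max(|u|,3)$, its \emph{word of width $N$} is the infinite word $x$ given by
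\[x_0\cdots x_{N-1}=u\,\flat^{N-|u|},\qquad x_{j+N}=F(x_j,x_{j+1},x_{j+2}).\]
We let $h_{\mathcal R}(N)$ be the least $j$ with $x_j\in H$, or $\infty$ if there is none.
\end{definition}

Consider a deterministic Turing machine with a given input, working on a tape of $N-2$ cells. An attempt to leave the tape keeps the head in place and is signalled to the finite control. Write its configurations $C_0,C_1,\ldots$ as words of length $N-2$, with the state attached to the scanned cell. In the word $\#\#C_0\#C_1\#\cdots$, the letter at position $j+N$ is the update of the letter at $j+1$, so it is determined by that letter and its two neighbours. Hence this is the word of width $N$ of a recurrence that does not depend on $N$. We take $H$ to be the set of letters carrying the halting state.

Let $\mathcal C$ be the recurrence, with $|u|=3$, of a fixed machine that counts in binary on a blank tape of any length $\ell\ge3$ and halts after at least $2^\ell$ steps. Then
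\[2^N\le (N-1)2^{N-2}\le h_{\mathcal C}(N)<\infty\qquad(N\ge5).\]
Now fix $n\ge1$ and recurrences $\mathcal R_1,\ldots,\mathcal R_n$ with $\mathcal R_k=\mathcal C$ for $k<n$. Put $N_0=5$ and $N_k=h_{\mathcal R_k}(N_{k-1})$, assuming that the initial word of $\mathcal R_n$ has length at most $N_{n-1}$. Let $x^k$ be the word of width $N_{k-1}$ of $\mathcal R_k$. Note that $\tow(k+2)\le N_k<\infty$ for $k<n$.

\subsection{Yardsticks}

For $0\le k\le n$ we use variables $s_k$ (start), $r_k$ (running), $e_k$ (end) and $d_k$. For $k\ge1$ and $a$ a letter of $\mathcal R_k$ we also use $p^a_k$ (current letter), $g^a_k$ (carried letter) and $i_k$ (initial blanks). Let $\Gamma\in\lang_\nx$ be the conjunction of $s_0\to\nx^5e_0\wedge\bigwedge_{j<5}\nx^jr_0$ and the following formulas, for $1\le k\le n$, $\mathcal R_k=(A,F,u,H)$ and $a,b,c\in A$:
\begin{enumerate}[label=($\Gamma$\arabic*),leftmargin=3.2em]
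\item\label{G1} $\nx d_k\to d_k$,\quad $(s_{k-1}\to d_{k-1})\to d_k$;
\item\label{G2} $\bigvee_{a}p^a_k\to\nx\bigvee_ap^a_k$,\quad $\neg(p^a_k\wedge p^b_k)$ for $a\ne b$;
\item\label{G3} $s_k\to r_k\wedge\bigwedge_{j<|u|}\nx^jp_k^{u_j}$;
\item\label{G4} $s_k\wedge s_{k-1}\to\nx^{|u|}i_k$,\quad $i_k\to\nx i_k$,\quad $i_k\wedge r_{k-1}\to p^\flat_k$;
\item\label{G5} $s_{k-1}\wedge p^a_k\wedge\nx p^b_k\wedge\nx^2p^c_k\to g_k^{F(a,b,c)}$,\quad $g^a_k\to\nx g^a_k$,\quad $g^a_k\wedge e_{k-1}\to p^a_k$;
\item\label{G6} $r_k\wedge\nx p^a_k\to\nx r_k$ for $a\notin H$,\quad $r_k\wedge\nx p^a_k\to\nx e_k$ for $a\in H$.
\end{enumerate}

\begin{lemma}\label{lemYard}
Let $w$ be a world of any model, with $w\models s_k$, $w\not\models d_k$, and $S^j(w)\models\Gamma$ for all $j\le T$. Then for all $j\le T$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $S^j(w)\models r_k$ if $j<N_k$, and $S^j(w)\models e_k$ if $j=N_k$;
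\item if $k\ge1$, then $S^j(w)\models p^a_k$ iff $a=x^k_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$, for all $w$ and $T$. The case $k=0$ is the first conjunct of $\Gamma$. Let $k\ge1$ and $N=N_{k-1}$. By \ref{G1}, for each $i\le T$ we have $S^i(w)\not\models d_k$, and so there is $v_i\seq S^i(w)$ with $v_i\models s_{k-1}$ and $v_i\not\models d_{k-1}$. Since $S^j(v_i)\seq S^{i+j}(w)$, the induction hypothesis applies to $v_i$ with $T-i$ in place of $T$.

By \ref{G2} and \ref{G3}, each $S^j(w)$ with $j\le T$ satisfies exactly one $p^a_k$, and no world above it satisfies a different one. For (b) it therefore suffices to find the letter $x^k_j$ at some world above $S^j(w)$. We do so by induction on $j$.
\begin{itemize}[itemsep=0pt]
\item If $j<|u|$, use \ref{G3}.
\item If $|u|\le j<N$, then $S^j(v_0)$ satisfies $i_k$ by \ref{G4} and $r_{k-1}$ by (a) for $k-1$. Hence it satisfies $p^\flat_k$.
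\item If $j=i+N$, then $i+2<j$, so $v_i,S(v_i),S^2(v_i)$ inherit the letters $x^k_i,x^k_{i+1},x^k_{i+2}$. Let $a=x^k_j$. Then $S^N(v_i)$ satisfies $g^a_k$ by \ref{G5} and $e_{k-1}$ by (a) for $k-1$. Hence it satisfies $p^a_k$.
\end{itemize}
Finally, (a) follows from (b), \ref{G3}, \ref{G6} and the definition of $N_k$.
\end{proof}

\begin{lemma}\label{lemYardModel}
There is a model in which $\Gamma$ holds everywhere, some world satisfies $s_n$ but not $d_n$, and $p^a_n$ is false everywhere unless $a$ occurs in $x^n$.
\end{lemma}

\begin{proof}
Take the tree of sequences $\nu=(t_n,\ldots,t_l)$ with $0\le l\le n$ and $0=t_n\le\cdots\le t_l$, ordered by extension. The date of $\nu$ is $t_l$. A variable is true at $(\nu,t)$ under the following condition, where a condition that mentions an absent coordinate is false:
\[
\begin{array}{ll@{\qquad}ll}
s_k:&t=t_k,& p^a_k:&a=x^k_{t-t_k},\\
r_k:&t-t_k<N_k,& g^a_k:&a=x^k_{t_{k-1}-t_k+N_{k-1}},\\
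e_k:&t-t_k=N_k,& i_k:&t_{k-1}=t_k\text{ and }t-t_k\ge|u|,\\
d_k:&k>l.
\end{array}
\]
Here $u$ is the initial word of $\mathcal R_k$. These conditions persist when $\nu$ is extended, so we have a model.

If $d_k$ fails at $(\nu,t)$ and $k\ge1$, extend $\nu$ by $t_{l-1}=\cdots=t_{k-1}=t$. The resulting world satisfies $s_{k-1}$ but not $d_{k-1}$. Thus $(s_{k-1}\to d_{k-1})\to d_k$ holds everywhere. The other conjuncts have no nested implications, so they can be checked world by world. The rest of \ref{G1}, \ref{G2} and the conjunct for $s_0$ are immediate. Next, \ref{G3} and \ref{G4} describe the first $N_{k-1}$ letters of $x^k$, \ref{G5} is the recurrence equation at $j=t_{k-1}-t_k$, and \ref{G6} is the definition of $N_k$. The required world is $((0),0)$.
\end{proof}

\begin{theorem}\label{thmTower}
Validity and satisfiability for $\itle$ are \Tower-complete, in $\lang$ and in every fragment containing $\Box$, $\U$ or $\R$.
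\end{theorem}

\begin{proof}
For membership, inspect all models within the bound of Theorem~\ref{thmFMP}.

Given a problem in \Tower, choose a machine that halts exactly on its positive instances and uses at most $\tow(e(m))$ cells on inputs of length $m$, where $e(m)\ge m$ is elementary. For such an input put $n=e(m)+1$, and let $\mathcal R_n$ be the recurrence of the machine on this input. A tape of $N_{n-1}-2$ cells is long enough, so the instance is positive iff $N_n<\infty$. Let $\eta$ be the disjunction of the $p^a_n$ with $a$ a halting letter. By Lemmas~\ref{lemYard} and~\ref{lemYardModel},
\begin{align*}
s_n\wedge\Box(\Gamma\wedge\neg\eta)\to d_n&\quad\text{is falsifiable iff }N_n=\infty,\\
s_n\wedge(\Gamma\U(\Gamma\wedge\eta))\to d_n&\quad\text{is falsifiable iff }N_n<\infty.
\end{align*}
The result follows from Lemma~\ref{lemDual}, the closure of \Tower{} under complement, and the definability of $\Box$ from $\R$.
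\end{proof}

The same formulas show that Theorem~\ref{thmFMP} is optimal.

\begin{theorem}\label{thmSize}
Let $\mu(m)$ be least such that every falsifiable formula of length at most $m$ is falsified in a model with at most $\mu(m)$ worlds. Then $\mu(m)=\tow(\Theta(m))$.
\end{theorem}

\begin{proof}
Take $\mathcal R_n=\mathcal C$ too. The formula $s_n\wedge\Box\Gamma\to d_n$ has length $O(n)$, and is falsifiable by Lemma~\ref{lemYardModel}. By Lemma~\ref{lemYard}, any countermodel has a world $w$ whose orbit first meets a halting letter after $N_n$ steps. Hence $w,S(w),\ldots,S^{N_n}(w)$ are distinct, and $N_n\ge\tow(n)$.
\end{proof}

\section{The `eventually' fragment}\label{secEv}

In $\lang_\ev$ we have no operator with which to assert $\Gamma$ throughout an unbounded interval. We show that this lowers the complexity to \Exp.

\subsection{A refutation game}

Fix $\varphi\in\lang_\ev$. The \emph{size} of a formula is the number of nodes of its syntax tree, and $n$ denotes the size of $\varphi$. An \emph{item} is a pair $(s,\chi)$ of a \emph{time} $s\in\N$ and a subformula $\chi$ of $\varphi$.

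\begin{definition}
The game $G$ is played in rounds by Refuter and Prover. A round starts with an item $(t,\psi)$, the \emph{goal}, and a finite set $P$ of items of time at least $t$, the \emph{promises}. We call $t$ its \emph{date}. The first round has goal $(0,\varphi)$ and no promises.
\begin{enumerate}
\item Refuter adds new promises one at a time, each as a \emph{child} of a member of $P$.
\begin{itemize}[itemsep=0pt]
\item The possible children of $(s,\alpha\wedge\beta)$ and $(s,\alpha\vee\beta)$ are $(s,\alpha)$ and $(s,\beta)$. Both are required to be in $P$ for $\wedge$, and at least one for $\vee$.
\item The promise $(s,\alpha\to\beta)$ has the optional child $(s,\beta)$.
\item The promise $(s,\nx\alpha)$ has the required child $(s+1,\alpha)$.
\item For $(s,\ev\alpha)$, some $(s',\alpha)$ with $s'\ge s$ is required to be in $P$. One may be added as its child only if $P$ contains none.
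\end{itemize}
She may stop once all requirements are met. She loses if $P$ then contains an item $(s,\bot)$.
\item Prover selects a \emph{target}. This is either the goal, or an item $(s,\alpha)$ such that $(s,\alpha\to\beta)\in P$ and $(s,\beta)\notin P$ for some $\beta$.
\item The target $(s,\chi)$ is repeatedly decomposed. Refuter chooses a conjunct of a conjunction and Prover a disjunct of a disjunction, keeping the time $s$. The target $(s,\nx\alpha)$ becomes $(s+1,\alpha)$, and $(s,\ev\alpha)$ becomes $(s',\alpha)$ for an $s'\ge s$ chosen by Prover.

If $\chi$ is a variable or $\bot$, the play ends, and Prover wins iff $(s,\chi)\in P$. If $\chi=\alpha\to\beta$, a new round starts with goal $(s,\beta)$. Its promises are $(s,\alpha)$ and the members of $P$ of time at least $s$.
\end{enumerate}
Refuter wins all infinite plays.
\end{definition}

Each round is finite, since in it a promise receives at most two children, and these have smaller formulas. Prover can win only by a finite play, so $G$ is determined.

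\begin{lemma}\label{lemGame}
Refuter has a winning strategy in $G$ iff $\varphi$ is falsifiable.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is falsifiable. In a round of date $t$, Refuter keeps a world $w$ of a countermodel, and calls $(s,\chi)$ true if $S^{s-t}(w)\models\chi$. She maintains that all promises are true and the goal is false. She adds only true children, including all optional ones that are true. Then the first target is false, and she can keep it false. In particular she does not lose in this round. At a target $(s,\alpha\to\beta)$ she passes to a world $v\seq S^{s-t}(w)$ that satisfies $\alpha$ but not $\beta$. The retained promises stay true because $S$ is monotone.

Conversely, fix a winning strategy. The partial plays that follow it and end just after step 1 of a round form a dated tree. Let $P_\nu$ be the set of promises at the node $\nu$, and make $p$ true at $(\nu,s)$ iff $(s,p)\in P_\nu$. If $(\nu,s)\peq(\nu',s)$, then every promise of time $s$ in $P_\nu$ is in $P_{\nu'}$, so this is a model. We claim that
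\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item if $(s,\chi)\in P_\nu$, then $(\nu,s)\models\chi$;
\item if, against the strategy, $(s,\chi)$ can become the target in the round of $\nu$, then $(\nu,s)\not\models\chi$.
\end{enumerate}
We use simultaneous induction on $\chi$. All cases but $\chi=\alpha\to\beta$ follow directly from the rules and the fact that the strategy wins. For (a), let $(\nu',s)\seq(\nu,s)$. Then $(s,\chi)\in P_{\nu'}$, so either $(s,\beta)\in P_{\nu'}$ or Prover may select $(s,\alpha)$. Thus $\beta$ is true or $\alpha$ is false at $(\nu',s)$. For (b), the next round gives a child $\nu'$ of $\nu$ of date $s$, with promise $(s,\alpha)$ and goal $(s,\beta)$. Then $(\nu',s)$ satisfies $\alpha$ but not $\beta$.

Applying (b) to the first goal falsifies $\varphi$.
\end{proof}

\subsection{Bounding the game}

\begin{lemma}\label{lemFew}
In any play and for any $a\in\N$, at most $n^2$ promises of time greater than $a$ are made during the rounds of date at most $a$. In particular, $|P|\le n^2+n$ throughout.
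\end{lemma}

\begin{proof}
No such promise is discarded during these rounds. Call one \emph{entering} if its parent has time at most $a$. That parent is $(a,\nx\alpha)$, or $(s,\ev\alpha)$ with $s\le a$. Each subformula $\nx\alpha$ accounts for at most one entering promise, namely $(a+1,\alpha)$. So does each $\ev\alpha$, since the first one prevents all further children of items $(s,\ev\alpha)$ with $s\le a$. Hence there are at most $n$ entering promises.

The promise made at the opening of a round has its date as time. So every promise being counted is an entering one or descends from one. Each has at most one child per immediate subformula, so an entering promise has at most $n$ descendants, itself included. For the last claim, let $a$ be the current date.
\end{proof}

A time is \emph{named} once an item with that time has occurred. The named times cut the positive real line into open intervals, called \emph{gaps}. The initial gap $(0,\infty)$ has \emph{depth} $0$, and naming a new time splits a gap of depth $e$ into two of depth $e+1$. Although plays may be long, gaps stay shallow.

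\begin{lemma}\label{lemDepth}
In any play, every gap has depth at most $h:=n(n^2+n)$.
\end{lemma}

\begin{proof}
Fix a non-integer $\tau>0$. We count the splittings of the gap containing $\tau$. Define the \emph{rank} of a round of date below $\tau$ as the largest size of a formula in its goal or in one of its initial promises of time below $\tau$. Ranks lie between $1$ and $n$.

Consider the start of such a round, and let $a$ be the largest time below $\tau$ named so far. Every later splitting of the gap of $\tau$ names a time above $a$. Until a round of date $t'>a$ starts, at most $n^2$ promises do so, by Lemma~\ref{lemFew}. At most $n$ targets do so, because the times of targets do not decrease within a round and the last of them is the next date.

If no such round starts, or if $t'>\tau$, there are no further splittings. Otherwise $a<t'<\tau$. The new goal and the promises of time below $\tau$ then have times in $(a,\tau)$, so none of them was present at the start of the earlier round. Each arises from the goal or an initial promise of that round by one or more steps, each of which passes to a proper subformula without decreasing the time. Hence the rank has dropped. There are thus at most $n$ stages, with at most $n^2+n$ splittings each.
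\end{proof}

Let $G'$ be $G$ with the restriction that a newly named time may exceed the largest time named so far by at most $2^{h+1}$. The next proof is the usual Ehrenfeucht--Fra\"iss\'e argument for linear orders, with the depth of a gap in place of the number of moves.

\begin{lemma}\label{lemEF}
The games $G$ and $G'$ have the same winner.
\end{lemma}

\begin{proof}
The winner of $G$ plays $G'$ while following a winning strategy in a shadow play of $G$. The two plays are kept identical up to an order isomorphism between their named times. We also maintain that corresponding bounded gaps of depth $e$ either have equal length or both have length at least $2^{h+1-e}$.

Suppose that a move in one play names a new time in a gap of depth $e$. By Lemma~\ref{lemDepth}, $e<h$. If the gap is unbounded, copy the distance from its left end, truncated at $2^{h+1}$. If the two gaps have equal finite length, copy that distance exactly. Otherwise both have length at least $2\theta$, where $\theta=2^{h-e}$. If the new time is at distance less than $\theta$ from an end, copy this distance; if not, answer at distance $\theta$ from the left end.

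In all cases the invariant is preserved. Since $2^{h+1-e}\ge2$ for all $e\le h$, the isomorphism preserves the relation $s'=s+1$ in both directions. The rules of $G$ refer to times only through this relation and the order. So the copied moves are legal, and the plays have the same outcome.
\end{proof}

\begin{proposition}\label{propUpper}
Validity of $\lang_\ev$-formulas is in \Exp.
\end{proposition}

\begin{proof}
The unbounded gap is split at most $h$ times, so all times in $G'$ are at most $h2^{h+1}$. A position consists of $P$, the goal or target, the current step and the largest named time. By Lemma~\ref{lemFew} it takes polynomially many bits. Thus $G'$ is a reachability game for Prover on a graph of exponential size, and can be solved in exponential time. Apply Lemmas~\ref{lemGame} and~\ref{lemEF}.
\end{proof}

\subsection{Simulating alternation}

For the matching lower bound we use $\neg\ev\neg A$ to obtain two instances of $A$ from a single occurrence. Nesting this device gives exponentially many instances of a formula that describes one step of a machine.

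\begin{proposition}\label{propLower}
Satisfiability of $\lang_\ev$-formulas is \Exp-hard.
\end{proposition}

\begin{proof}
We reduce from acceptance by alternating machines in polynomial space \cite{CKS}. We may assume that each configuration has two successors, numbered $0$ and $1$, and that halting configurations repeat. We may also assume that all computations halt in fewer than $2^n$ steps, where $n\ge2$ is now polynomial in the length of the input. Add to the configurations a clock, with bits $c_0,\ldots,c_{n-1}$ starting from the least significant, that counts steps modulo $2^n$.

Encode configurations as subsets of a polynomial-size set $Q$ of variables. There are polynomial-size propositional formulas $\mathit{Init}$, $\mathit{Univ}$, $\mathit{Rej}$ and $F_{e,q}$ which, read classically, say that a configuration is initial, that it is universal, that it is a rejecting halting configuration, and that its $e$-th successor contains $q$. Let $D_j=c_0\wedge\cdots\wedge c_{j-1}$, with $D_0=\top$. Take new variables $b_0,b_1,m_0,\ldots,m_{n-1}$. Let $\Delta$ be the conjunction of the following, for $e\in\{0,1\}$, $q\in Q$ and $j<n$:
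\begin{enumerate}[label=($\Delta$\arabic*),leftmargin=3.2em]
\item\label{D1} $\neg\mathit{Rej}$,\quad $\neg\nx\neg b_0\vee\neg\nx\neg b_1$,\quad $\mathit{Univ}\to\neg\nx\neg b_0\wedge\neg\nx\neg b_1$;
\item\label{D2} $F_{e,q}\to\nx(b_e\to\nx^{n-1}\neg\neg q)$,\quad $\neg F_{e,q}\to\nx(b_e\to\nx^{n-1}\neg q)$;
\item\label{D3} $\nx^k\neg m_j$ for $1\le k\le n$ with $k\ne n-j$,\quad $\neg D_j\to\nx^{n-j}\neg m_j$;
\item\label{D4} $D_j\to\nx^{n-j-1}\neg\nx\nx\ev m_j$.
\end{enumerate}
Define
\[\Theta_0=\neg\neg\Delta,\qquad A_j=\nx\ev(m_j\wedge\Theta_j),\qquad\Theta_{j+1}=\neg\ev\neg A_j.\]
The formula $\chi=\mathit{Init}\wedge\Delta\wedge\bigwedge_{j<n}A_j$ has polynomial size. We show that it is satisfiable iff the machine accepts. Recall that the propositional connectives behave classically at maximal worlds.

\medskip\noindent\emph{From acceptance to a model.}
Take an infinite computation tree that avoids $\mathit{Rej}$, keeping one successor of each existential configuration and both successors of each universal one. Subdivide each edge into $n$ edges, and date each node $\nu$ by its depth $|\nu|$. The maximal worlds are the $(\nu,|\nu|)$, and every world lies below one.

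The variables $q\in Q$ and $b_e$ are true only at maximal worlds: $q$ when $\nu$ is a configuration containing $q$, and $b_e$ when $\nu$ is the first new node on an edge to an $e$-th successor. Call $t$ \emph{$j$-due} if $t=in-j$ for some positive multiple $i$ of $2^j$. Make $m_j$ true at $(\nu,t)$ iff $t$ is $j$-due and no $j$-due time lies strictly between $|\nu|$ and $t$. This defines an upset.

If $|\nu|=in$, then $(\nu,in)\models\Delta$. Indeed, \ref{D1} and \ref{D2} hold by construction. The only candidate for a $j$-due time in $(in,in+n]$ is $t^*=in+n-j$, which is $j$-due iff $D_j$ holds. This gives \ref{D3}. If $t^*$ is $j$-due, then $m_j$ fails at $(\nu',t)$ whenever $|\nu'|<t^*<t$. This gives \ref{D4}.

It follows that $\Theta_0$ holds at all worlds whose time is $0$-due. Suppose that $\Theta_j$ holds at all worlds whose time is $j$-due. Then $A_j$ holds at each maximal world, as witnessed by the next $j$-due time, and so $\Theta_{j+1}$ holds everywhere. Hence the root satisfies $\chi$ at time $0$.

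\medskip\noindent\emph{From a model to acceptance.}
By Theorem~\ref{thmFMP} we may take a finite model of $\chi$, so every world lies below a maximal one. For $i<2^n$, call a maximal world \emph{$i$-ready} if it encodes a configuration reachable in $i$ steps, satisfies $\Delta$, and satisfies $A_j$ whenever bit $j$ of $i$ is zero. There is a $0$-ready world.

We claim that if $u$ is $i$-ready, $i<2^n-1$ and $u\models\neg\nx\neg b_e$, then some $(i+1)$-ready world encodes the $e$-th successor of its configuration. Let $l$ be the lowest zero bit of $i$, so that $u\models D_j$ iff $j\le l$. We will choose maximal worlds $u=u_0,u_1,\ldots,u_n$ with $u_{k+1}\seq S(u_k)$. For any such choice, $u\models\nx^k\psi$ implies $u_k\models\psi$, and the following hold.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $u_k\models A_j$ and $u_{k+1}\not\models m_j$, then $u_{k+1}\models A_j$.
\item If $j\le l$ and $u_{n-j-1}\models A_j$, then $u_{n-j}\models\Theta_j$. This is because \ref{D4} leaves $S(u_{n-j-1})$ as the only possible witness for $A_j$.
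\end{enumerate}
Choose $u_1$ satisfying $b_e$, and $u_2,\ldots,u_{n-l}$ arbitrarily. By \ref{D3} and (i), $u_{n-l-1}\models A_l$, so $u_{n-l}\models\Theta_l$ by (ii). Now let $j=l,\ldots,1$ in turn, and suppose that $u_{n-j}\models\Theta_j$. Then $\neg A_{j-1}$ fails both at $u_{n-j}$ and at $S(u_{n-j})$. Hence $u_{n-j}\models A_{j-1}$, and we can choose $u_{n-j+1}$ so that it too satisfies $A_{j-1}$. By (ii), $u_{n-j+1}\models\Theta_{j-1}$.

In the end $u_n\models\Theta_0$, so $u_n\models\Delta$. By \ref{D2} it encodes the $e$-th successor. For $j<l$, (i) and \ref{D3} carry $A_j$ from $u_{n-j}$ to $u_n$. For $j>l$ a zero bit of $i$, they carry $A_j$ from $u_0$ to $u_n$. These are all the zero bits of $i+1$, which proves the claim.

The configuration of a $(2^n-1)$-ready world has halted without rejecting. By the claim, \ref{D1} and downward induction on $i$, the machine accepts from the configuration of every $i$-ready world, and so from the initial one.
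\end{proof}

Propositions~\ref{propUpper} and~\ref{propLower} and Lemma~\ref{lemDual} give the following.

\begin{theorem}\label{thmExp}
Validity and satisfiability for $\itle$ in the language $\lang_\ev$ are \Exp-complete.
\end{theorem}

The same $\lang_\ev$-formulas are valid over dynamic posets and over dynamic topological systems \cite{BDFR}. Topological validity for $\lang_\ev$ is therefore \Exp-complete as well.

\section{Persistent posets}\label{secPers}

In this section all models are persistent. The upsets of a poset $P$ form a Heyting algebra, with implication $X\Rightarrow Y=\{v:\up v\cap X\subseteq Y\}$. Given a world $w$ of a model, put $P=\up w$ and
\[[\varphi]_t=\{v\in P:S^t(v)\models\varphi\}.\]
Since $S^t$ maps $\up v$ onto $\up S^t(v)$, the map $[\cdot]_t$ sends the propositional connectives to the operations of this algebra. Moreover,
\[[\nx\varphi]_t=[\varphi]_{t+1},\qquad[\ev\varphi]_t=\bigcup_{s\ge t}[\varphi]_s,\qquad[\Box\varphi]_t=\bigcap_{s\ge t}[\varphi]_s.\]
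Conversely, any poset $P$ with upsets $[p]_t$ gives a persistent model on $P\times\N$ in which the same equations hold. Here each $P\times\{t\}$ is a copy of $P$, and $S(v,t)=(v,t+1)$. The point is that one Heyting algebra serves for all times, so we can store numbers in it.

\subsection{Counter graphs}

\begin{definition}
A \emph{counter graph} consists of a finite non-empty set of counters and a finite directed graph. Each node is labelled $\mathrm{inc}(c)$, $\mathrm{dec}(c)$ or $\mathrm{zero}(c)$ for some counter $c$. A \emph{run} is an infinite path $q_0q_1\cdots$ together with values $n_t(c)\in\mathbb Z$. If $q_t$ is labelled $\mathrm{inc}(c)$ or $\mathrm{dec}(c)$, then $n_{t+1}(c)$ is $n_t(c)+1$ or $n_t(c)-1$, respectively. If it is labelled $\mathrm{zero}(c)$, then $n_t(c)=n_{t+1}(c)=0$. The other counters keep their values. A path or run is \emph{recurrent} if every label $\mathrm{zero}(c)$ occurs on it infinitely often.
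\end{definition}

Note that values may be negative, and that there is no initial condition.

\begin{lemma}\label{lemCounter}
The existence of a recurrent run is $\Sigma^1_1$-hard.
\end{lemma}

\begin{proof}
It is $\Sigma^1_1$-hard to decide whether a computable tree has an infinite branch \cite[Chapter 16]{Rogers}. Hence it is $\Sigma^1_1$-hard to decide whether a computable relation $\rho$ on $\N$ has an infinite chain $m_0\mathrel\rho m_1\mathrel\rho\cdots$. By \cite{Minsky}, from $\rho$ we can compute a nondeterministic program $M$ with the above instructions and the following property. When run over $\N$, with decrements blocked at $0$, it can get from its entry with values $(m,0,\ldots,0)$ to its exit with values $(m',0,\ldots,0)$ iff $m\mathrel\rho m'$.

Let $c_1,\ldots,c_k$ be its counters, and add counters $g$ and $h$. Writing $*$ for an arbitrary number of repetitions, let $\mathrm{Pos}(c)$ be the program
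\[\mathrm{zero}(h);\ (\mathrm{dec}(c);\mathrm{inc}(h))^*;\ \mathrm{zero}(c);\ (\mathrm{dec}(h);\mathrm{inc}(c))^*;\ \mathrm{zero}(h).\]
Over $\mathbb Z$ it can be traversed iff $h=0$ and $c\ge0$, and it then restores both values. Obtain $M'$ from $M$ by inserting $\mathrm{Pos}(c)$ after each $\mathrm{dec}(c)$. Our graph is the endless loop with body
\[\mathrm{zero}(g);\ \mathrm{zero}(c_2);\ldots;\mathrm{zero}(c_k);\ \mathrm{Pos}(c_1);\ M'.\]
An infinite $\rho$-chain gives a run that tests every counter in every iteration. Conversely, a recurrent run visits $\mathrm{zero}(g)$ infinitely often, so it completes infinitely many iterations. Each complete iteration executes $M$ correctly over $\N$, from some $(m,0,\ldots,0)$ to some $(m',0,\ldots,0)$. This gives an infinite $\rho$-chain.
\end{proof}

\subsection{Counting in a Heyting algebra}

Our successor operation acts on pairs of formulas, or of upsets, by
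\[f(x,y)=(x\vee y,\ y\to x).\]
Fix a counter graph and regard its nodes as variables. For each counter $c$ take a pair of variables $z_c=(x_c,y_c)$ for its value, and another pair $o_c$ for its origin. On pairs, $\nx$ acts componentwise and $\equiv$ denotes the conjunction of the two biconditionals. Given a formula $\delta$, let $\Phi(\delta)$ be the conjunction of the following.
\begin{enumerate}[label=($\Phi$\arabic*),leftmargin=3.2em]
\item\label{P1} $\bigvee_qq$;\quad $\neg(q\wedge q')$ for $q\ne q'$;\quad $q\to\nx\bigvee\{q':(q,q')\text{ is an edge}\}$ for each $q$.
\item\label{P2} $q\to E_{q,c}$ for each node $q$ and counter $c$, where $E_{q,c}$ is
\[
\begin{array}{ll}
(\nx z_c\equiv f(z_c))\wedge(\nx o_c\equiv o_c)&\text{if $q$ is labelled }\mathrm{inc}(c),\\
(f(\nx z_c)\equiv z_c)\wedge(\nx o_c\equiv o_c)&\text{if $q$ is labelled }\mathrm{dec}(c),\\
(z_c\equiv o_c)\wedge(\nx z_c\equiv\nx o_c)&\text{if $q$ is labelled }\mathrm{zero}(c),\\
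(\nx z_c\equiv z_c)\wedge(\nx o_c\equiv o_c)&\text{otherwise.}
\end{array}
\]
\item\label{P3} $(y_c\to x_c)\to\delta$ for each counter $c$.
\end{enumerate}

\begin{lemma}\label{lemBalance}
Let $v_0\peq v_1\peq\cdots$ be points of $P$ such that $v_t\in[\Phi(\delta)]_s\setminus[\delta]_s$ whenever $s\le t$. Then for each $t$ there is a unique node $q_t$ with $v_t\in[q_t]_t$, and $q_0q_1\cdots$ is a path. If this path is recurrent, it is the path of a run.
\end{lemma}

\begin{proof}
The first claim follows from \ref{P1} and $v_t\peq v_{t+1}$. For the second, let $s<t$ be consecutive positions labelled $\mathrm{zero}(c)$. For $s<j\le t$, let $k_j$ be the number of labels $\mathrm{inc}(c)$ minus the number of labels $\mathrm{dec}(c)$ on $q_{s+1},\ldots,q_{j-1}$. It suffices to show that $k_t=0$, since the initial value of $c$ can be chosen to pass the first test.

Work in the algebra of upsets of $\up v_t$, where the equations $E_{q_j,c}$ hold at time $j$ for all $j\le t$. Let $Z_j$ and $O_j$ be the values of $z_c$ and $o_c$ at time $j$. Then
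\[Z_{s+1}=O_{s+1}=O_t=Z_t.\]
Choose $i\in(s,t]$ with $k:=k_i$ maximal. An increment gives $Z_{j+1}=f(Z_j)$ and a decrement gives $f(Z_{j+1})=Z_j$. So $f^{k-k_j}(Z_j)$ does not depend on $j\in(s,t]$. Taking $j=s+1,i,t$, we get
\[f^k(Z_t)=Z_i=f^{k-k_t}(Z_t),\]
and hence $f^{|k_t|}(Z_i)=Z_i$.

Write $Z_i=(X,Y)$. For $m\ge1$, the first component of $f^m(X,Y)$ contains $X\cup Y$. So if $k_t\ne0$ then $Y\subseteq X$, that is, $v_t\in[y_c\to x_c]_i$. By \ref{P3} this gives $v_t\in[\delta]_i$, a contradiction.
\end{proof}

Let $T_c$ be the disjunction of the nodes labelled $\mathrm{zero}(c)$. Take new variables $d$ and $p$, and put $\varepsilon=\neg p\vee\neg\neg p$ and $\Psi=\Phi(\varepsilon)\wedge\bigwedge_c\ev T_c$. Define $\alpha\in\lang_\Box$ and $\beta\in\lang_\ev$ by
\begin{align*}
\alpha&=\Box\Big(\Phi(d)\wedge(\nx d\to d)\wedge\bigwedge_c\neg\Box\neg T_c\Big)\wedge\neg\Box d,\\
\beta&=\Big(\neg\ev\neg(p\leftrightarrow\nx p)\wedge\big(\ev(\Psi\to\varepsilon)\to\varepsilon\big)\Big)\to\varepsilon.
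\end{align*}
The second premise of $\beta$ is a substitute for $\Box\Psi$. It is $\neg\ev\neg\Psi$ with $\varepsilon$ in the role of $\bot$.

\begin{lemma}\label{lemSound}
If $\alpha$ is satisfiable or $\beta$ is falsifiable, then there is a recurrent run.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ holds at some world. Its orbit contains a world $w$ that falsifies $d$ and still satisfies the first conjunct of $\alpha$. Then $w\notin[d]_t$ for all $t$, so Lemma~\ref{lemBalance} applies with $v_t=w$. For all $c$ and $t$ we have $w\notin[\Box\neg T_c]_t$, so $[T_c]_s\ne\varnothing$ for some $s\ge t$. Since $[q_s]_s=P$, \ref{P1} shows that $q_s$ is labelled $\mathrm{zero}(c)$. Thus the path is recurrent.

Now suppose that $w$ satisfies the premises of $\beta$ but not $\varepsilon$. By the first premise, $[\neg(p\leftrightarrow\nx p)]_t=\varnothing$ for all $t$. As $\neg\neg(A\leftrightarrow B)\to(\neg A\leftrightarrow\neg B)$ is an intuitionistic tautology, $[\neg p]_t=[\neg p]_{t+1}$. Hence $D=[\varepsilon]_t$ does not depend on $t$.

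By the second premise, $[\Psi\to\varepsilon]_t\subseteq D$ for all $t$. So above each point outside $D$ there is a point of $[\Psi]_t\setminus D$. Starting from $w$, choose $v_0\peq v_1\peq\cdots$ with $v_t\in[\Psi]_t\setminus D$. Then Lemma~\ref{lemBalance} applies. For all $c$ and $t$ there is $s\ge t$ with $v_t\in[T_c]_s$, and therefore $v_s\in[T_c]_s$. Again the path is recurrent.
\end{proof}

\subsection{Ladder models}

Let $K=\N\cup\{r,*\}$. For $i,j\in\N$ put $i\prec j$ iff $j\le i-2$; this is the Rieger--Nishimura ladder. Let $r$ be the least element of $K$, and let $*$ be incomparable with all of $\N$. Define upsets
\[X_i=\{j\in\N:j\le i\}\cup\{*\},\qquad Y_i=\{j\in\N:j<i\}\cup\{i+1,*\},\]
and put $L_i=(X_i,Y_i)$. Then $X_i\cup Y_i=X_{i+1}$. Also $Y_i\setminus X_i=\{i+1\}$, and the points $v\peq i+1$ are $r$, $i+1$ and the integers from $i+3$ on. Hence $Y_i\Rightarrow X_i$ equals $Y_{i+1}$, so that
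\begin{equation}\label{eqLadder}
f(L_i)=L_{i+1}\qquad\text{and}\qquad r\notin(Y_i\Rightarrow X_i).
\end{equation}

\begin{lemma}\label{lemComplete}
If there is a recurrent run, then $\alpha$ is satisfiable and $\beta$ is falsifiable.
\end{lemma}

\begin{proof}
For each $c$, cut the time line after every position labelled $\mathrm{zero}(c)$. This gives finite intervals, which we number consecutively. Let $\iota(c,t)$ be the number of the interval containing $t$, and let $m(c,t)$ be the maximum of $|n_s(c)|$ over that interval. Over $K$, put $[q_t]_t=K$, $[q]_t=\varnothing$ for the other nodes, and
\[[z_c]_t=L_{m(c,t)+n_t(c)},\qquad[o_c]_t=L_{m(c,t)}.\]
By \eqref{eqLadder}, \ref{P1} and \ref{P2} hold everywhere at all times, and $r\notin[y_c\to x_c]_t$.

For $\beta$, put $[p]_t=\{*\}$. Then $[\neg p]_t=\N$ and $[\neg\neg p]_t=\{*\}$, so $[\varepsilon]_t=K\setminus\{r\}$. Hence $\Psi$ holds everywhere at all times, and so do both premises of $\beta$. Thus $r\notin[\beta]_0$.

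For $\alpha$, we give each interval its own ladder. Let $P$ be the set of sequences in $K^\N$ that equal $r$ at all but finitely many places, ordered pointwise. Each projection $\pi_i$ maps $\up v$ onto $\up\pi_i(v)$, so $\pi_i^{-1}$ is a homomorphism of Heyting algebras. Put $[q_t]_t=P$, and replace the values of $z_c$ and $o_c$ at time $t$ by their preimages under $\pi_{\iota(c,t)}$. Each equation in $E_{q_t,c}$ involves times from a single interval, so \ref{P1} and \ref{P2} still hold. Put
\[[d]_t=\{v\in P:\pi_i(v)\ne r\text{ for some }i\ge\min_c\iota(c,t)\}.\]
These upsets decrease with $t$. Their intersection is empty, since $\iota(c,t)\to\infty$ for each $c$. So $\nx d\to d$ and $\neg\Box d$ hold everywhere. If $v\notin[d]_t$, then $\pi_{\iota(c,t)}(v)=r$, and so $v\notin[y_c\to x_c]_t$. This gives \ref{P3}. Finally, each $\neg\Box\neg T_c$ holds everywhere because the run is recurrent.
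\end{proof}

\begin{theorem}\label{thmPers}
Validity for $\itlp$ is $\Pi^1_1$-complete in every fragment containing one of $\ev,\Box,\U,\R$. Satisfiability is $\Sigma^1_1$-complete in every fragment containing $\Box$ or $\R$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lemCounter}, \ref{lemSound} and~\ref{lemComplete}, satisfiability in $\lang_\Box$ and falsifiability in $\lang_\ev$ are $\Sigma^1_1$-hard. The other lower bounds follow from Lemma~\ref{lemDual} and the definability of $\ev$ and $\Box$ from $\U$ and $\R$.

For the upper bounds, take a world of a persistent model. Close it under $S$, under chosen witnesses for persistence, and under chosen witnesses for all false implications. The result is a countable persistent submodel in which, by induction on formulas, truth is unchanged. So $\varphi$ is satisfiable (falsifiable) iff there is a persistent model on a subset of $\N$, with a relation obeying the truth clauses, that makes $\varphi$ true (false) somewhere. This is a $\Sigma^1_1$ condition.
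\end{proof}

The remaining entries of the table follow from an analogue of Glivenko's theorem.

\begin{proposition}\label{propGliv}
A formula of $\lang_{\ev\U}$ is $\itlp$-satisfiable iff it is classically satisfiable. Hence $\itlp$-satisfiability is \PSp-complete in $\lang_\ev$, $\lang_{\U}$ and $\lang_{\ev\U}$.
\end{proposition}

\begin{proof}
Classical models, ordered by equality, are persistent. Conversely, let $w\models\varphi$. There are countably many pairs $(\psi,t)$, and each point of $P$ lies below a point of $[\psi]_t\cup[\neg\psi]_t$. So there is a chain $w=v_0\peq v_1\peq\cdots$ that meets all these sets. Say that $\psi$ \emph{holds at $t$} if the chain meets $[\psi]_t$.

This relation obeys the classical truth clauses. For connectives other than $\to$, this is because finitely many upsets that meet the chain have a common point on it. If $\psi\to\chi$ and $\psi$ hold at $t$, then so does $\chi$, for the same reason. If $\chi$ holds at $t$, then so does $\psi\to\chi$. If $\psi$ does not hold at $t$, then $\neg\psi$ does, and again so does $\psi\to\chi$. As $\varphi$ holds at $0$, it is classically satisfiable. Classical satisfiability in these languages is \PSp-complete \cite{SC}.
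\end{proof}

\section{Conclusions}\label{secConc}

The finite model construction of \cite{BBDF} is optimal up to a constant factor in the height of the tower, and $\itle$ has no elementary decision procedure. A single occurrence of $\Box$ or $\U$ is enough for this. With $\ev$ alone, exponential time is necessary and sufficient. Over persistent posets, any one of the four tenses makes validity $\Pi^1_1$-complete. In particular $\itlp$ has no computable axiomatization, which settles the half of \cite[Question 4]{BBDF} concerning $\itlp$ as far as finitary calculi go. We have not addressed the other half.

\begin{question}
Is there a finite Hilbert-style calculus for $\itle$ in the language $\lang$?
\end{question}

All of our reductions use `next'.

\begin{question}
Is the $\nx$-free fragment of $\itle$ elementary? Is that of $\itlp$ decidable?
\end{question}

\end{document}
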